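\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dig}{\mathrm{dig}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Proportional Block Rewards Against Quantum Miners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paying miners in proportion to their hash rates is the only symmetric, budget-balanced rule that resists both sybils and collusion. Grover's algorithm breaks Bitcoin's implementation of this rule, and its honest-majority guarantee as well. Can any proof-of-work blockchain restore the two? We show that one can. We give a protocol in the quantum random oracle model, with classical honest miners and no random beacon, that is secure and pays $(1-\varepsilon)$-proportional rewards against a quantum adversary making almost half of all hash queries. With $n$ miners and security parameter $\lambda$, only $O(\lambda)$ miners speak per block. The price is that a new miner earns its full share only after $O(\lambda^2\sqrt n)$ rounds. We prove that every protocol with so few speakers needs $\Omega(\sqrt{n/\lambda})$ rounds.
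\end{abstract}

\section{Introduction}\label{s:intro}

Bitcoin~\cite{Nak} is built on two principles: the ledger is secure while honest miners compute most of the hashes, and miners are paid in proportion to the hashes they compute. Chen, Papadimitriou and Roughgarden~\cite{CPR} showed that the second principle is forced. The \emph{proportional allocation rule} is the only one that is symmetric, strongly budget-balanced, sybil-proof and collusion-proof (see also Leshno and Strack~\cite{LS}).

A designer who accepts these axioms therefore knows which rule to implement. A protocol, however, does not observe hash rates. It observes puzzle solutions, and both Bitcoin and the implementations proposed in~\cite{CPR} rely on the number of solutions being linear in the number of hashes. For a miner with a quantum computer this is false~\cite{Grover}. {\em Can the proportional rule still be implemented?} This paper shows that it can, and determines what it costs.

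\subsection{The Proportional Rule and Quantum Miners}

What is known is mostly discouraging. Cojocaru, Garay, Kiayias, Song and Wallden~\cite{CGKSW} prove that Bitcoin is secure against a quantum adversary whose number of queries per round is roughly the \emph{square root} of the honest total. This is a vanishing share, and Grover's algorithm shows that Bitcoin can do no better. Other search puzzles reduce the speedup without removing it~\cite{ABLST}.

Park and Spooner~\cite{PS} call the resulting distortion of rewards the \emph{superlinearity problem}. They prove that it is unavoidable for a large class of puzzles, and suggest that a solution may need to go beyond the standard cryptographic models. They propose a puzzle that uses a random beacon, and leave open its integration into a decentralized consensus protocol.\footnote{The question is one of principle. Babbush et al.~\cite{Babbush} argue that Grover mining is not a practical threat with foreseeable hardware.}

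Another approach is to give up the lottery and have every miner publish a deterministic proof of all its work~\cite{Coelho,AD,Sieve}. Then all $n$ miners must speak. A lottery is what allows a few winners to stand for a large and silent population, and this is the feature we want to keep.

\subsection{Properties of Protocols}

We ask for four properties, defined formally in Section~\ref{ss:axioms}.
\begin{itemize}
\item {\em Consistency.} Honest miners agree on the chain.
\item {\em Liveness.} Every block contains transactions chosen by an honest miner.
\item {\em Self-certification.} The chain is itself a proof of work, so that a newcomer can recognize it without trusting anyone.
\item {\em Proportionality.} Every honest miner, however small, earns nearly its proportional share once it has mined for a \emph{warm-up} period of $L$ rounds.
\end{itemize}

\subsection{Our Results}

We measure hash rates in units of the smallest miner, so that a network with total hash rate $\Theta(n)$ may have $\Theta(n)$ miners. Our main result is:
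\begin{enumerate}
\item[(1)] In the quantum random oracle model, there is a protocol for classical miners that has all four properties against every quantum adversary with up to a $1/(2+\varepsilon)$ share of the hash queries. Only $O(\lambda)$ honest miners speak per block, and the warm-up is $O(\lambda^2\sqrt n)$ (Theorem~\ref{t:main}).
\end{enumerate}
To our knowledge, no earlier beacon-free protocol in which most miners stay silent was known to tolerate any constant share. The threshold $1/2$ is the classical one: an adversary as strong as the honest miners can simulate a second history. Every honest hash is counted, including those spent on verification, and the only setup is one random genesis string. The warm-up cannot be avoided:
\begin{enumerate}
\item[(2)] Every consistent and proportional protocol with at most $m$ speakers per round has $L>\frac1{10}\sqrt{n/m}$ (Theorem~\ref{t:imposs}).
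\end{enumerate}
Thus the dependence on $n$ in~(1) is optimal, and a constant warm-up, as in Bitcoin, requires $\Omega(n)$ speakers.

The idea behind~(1) is that \emph{classical work can be reused, while a Grover search must be paid for again with each new challenge.} Miners compute expensive objects called plots, and enter each plot in many lotteries. Suppose that one plot in $n$ wins. Grover's algorithm finds a winner for the price of $\sqrt n$ plots. A stock of $n$ plots supplies a winner in every lottery, so after $\sqrt n$ lotteries the stock is the better buy. Reuse is also what takes us outside the setting of~\cite{PS}, where each puzzle is solved on its own. To reach the threshold $1/2$, we need a version of this intuition with the right leading constant:
\begin{enumerate}
\item[(3)] Quantum queries made before a lottery is drawn yield essentially no more winning plots than classical ones. Later queries can do no better than a Grover search over whole plots (Theorem~\ref{t:lottery}).
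\end{enumerate}
No beacon is needed because a valid block requires more winners than the adversary can supply. Until the honest winners speak, nobody knows a valid next block, and hence nobody knows the next lottery.\footnote{Reusable plots come from proofs of space~\cite{DFKP,Chia}; our adversary, in contrast, has no bound on its storage. Rewards based on many solutions appear in~\cite{Fruit,Bobtail,CPR}, proof-of-work quorums in~\cite{KB}, and a fresh committee for each block in~\cite{Algorand}. Our committees run the Dolev--Strong protocol~\cite{DS}, which was adapted to proof-of-work identities in~\cite{AD}. We handle grinding by a union bound, as in~\cite{Praos}.}

The protocol is a feasibility result, and its parameters are far from practical. It assumes synchrony, static corruption and a fixed difficulty, and it needs each miner to compute at least $n^{3/2}$ hashes per round, up to factors polynomial in $\lambda$ and the bandwidth. An honest miner loses at most an $\varepsilon$ fraction of its own share. A deviating miner's gain is bounded only additively, by an $\varepsilon$ fraction of the whole reward.

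\section{Model}\label{s:model}

\subsection{Miners and Protocols}

Fix a constant $\varepsilon\in(0,1/8]$. The positive integers $n,q,B$ and the number of rounds are polynomially bounded in the security parameter $\lambda$, which is sufficiently large. ``With high probability'' (whp) means except with negligible probability.

Time proceeds in rounds. From the first round on, everyone has access to a random oracle $H$ with $\lambda$-bit outputs. A party with \emph{hash rate} $h$ makes at most $hq$ queries per round.

Honest miners are classical and have positive integer hash rates $h_i$. They run a common polynomial-time program with private coins. They communicate only by \emph{diffusing} messages, which reach everyone at the start of the next round with no indication of the sender. A miner who diffuses a message \emph{speaks}.

The adversary is a polynomial-time quantum algorithm with hash rate $a$. As in~\cite{CGKSW}, its queries may be in superposition and fully sequential, and it keeps its quantum state between rounds. It sees honest messages at once, and may deliver its own messages to any subset of the miners. It sends at most $B$ bits per round.\footnote{Some such bound is needed once verification is charged to the honest miners.}

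Rounds are grouped into \emph{epochs} of equal length, whose numbering may start below $0$. A random $\lambda$-bit \emph{genesis string} is published at the start of epoch $0$; it is the chain of length $0$. In each epoch $j\ge1$ every honest miner appends a block to its chain. A block divides at most one unit of reward among the miners. The protocol also specifies which chains are \emph{valid}, as a function of $H$ and the genesis string.

Honest miners join and leave between epochs, on a schedule that is fixed in advance and unknown to the protocol. A miner who joins starts from the current chain, which is public. The \emph{warm-up} $L$ is a number of rounds that makes up a whole number of epochs. A miner is \emph{established} in epoch $j$ if it is active throughout the $L$ rounds ending with that epoch, or has been active from the start. We assume that $a\le n$ and that, in every epoch, the established honest miners have total hash rate at least $(1+\varepsilon)n$ and all active honest miners have total hash rate $h\le4n$.

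We use a signature scheme, independent of $H$, that is strongly unforgeable against polynomial-time quantum attackers with classical signing queries. We pad public keys with $\lambda$ random bits.

\subsection{Axioms}\label{ss:axioms}

Each axiom must hold for every schedule and adversary as above, and for all epochs $j\ge1$.
\begin{enumerate}
\item[A1.] \textbf{Consistency}: Whp, all active honest miners end epoch $j$ with the same valid chain $C_j$ of length $j$, and it extends $C_{j-1}$.
\item[A2.] \textbf{Liveness}: Whp, block $j$ contains a payload chosen by an honest miner in epoch $j$.
\item[A3.] \textbf{Self-certification}: Whp, every valid chain of length at least $j$ that the adversary outputs during epoch $j$ has length exactly $j$ and extends $C_{j-1}$. (These outputs do not count against $B$.)
\item[A4.] \textbf{Proportionality}: Every honest miner $i$ established in epoch $j$ has expected reward at least $(1-\varepsilon)\,h_i/(h+a)$ from block $j$.
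\end{enumerate}
When all honest miners are established, A4 leaves at most $a/(h+a)+\varepsilon$ to the adversary, however it creates sybils, pools machines or withholds messages.

\subsection{Facts About Quantum Queries}

We use four standard facts. In the first three, the algorithm makes $K$ queries.
\begin{enumerate}
\item[F1.] (Hybrid argument~\cite{BBBV}.) Let $O$ and $O'$ be jointly distributed oracles, which may vary from query to query. Let $\beta$ be the probability that measuring a uniformly chosen query, in a run with $O'$, gives an input on which $O$ and $O'$ then differ. Replacing $O$ by $O'$ changes the probability of any event concerning the oracles and the output by at most $2K\sqrt\beta$.
\item[F2.] (Small ranges~\cite{ZhaPRF}.) Draw $Z$ independent uniform values and assign one of them to each input, uniformly and independently. This function is distinguished from a random function with advantage $O(K^3/Z)$.
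\item[F3.] (Simulation~\cite{ZhaIBE}.) A $2K$-wise independent function is perfectly indistinguishable from a random one.
\item[F4.] (Exact search~\cite{BHMT}.) Given $k$ and $N$, there is an algorithm with at most $\frac\pi4\sqrt{N/k}+1$ phase queries that finds a marked item with certainty whenever exactly $k$ of $N$ items are marked.
\end{enumerate}

\section{A Lottery That Resists Quantum Search}\label{s:lottery}

\subsection{Plots and Tickets}\label{ss:plots}

Fix $\delta\in(0,1/100]$, a prime $u\ge2/\delta$, and positive integers $z$ and $\ell\le\lambda$. A \emph{plot} consists of $W=u^2z$ \emph{cells}, with $z$ cells above each point of the plane $\F_u^2$. Each cell holds an independent uniform $\lambda$-bit string. For each of the $u^3$ polynomials $f$ of degree at most $2$ over $\F_u$, the \emph{ticket} $t_f$ is the XOR of the $uz$ cells above the graph of $f$. We say that these cells lie \emph{on} $f$.

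A \emph{lottery} gives every ticket of every plot an independent uniform $\ell$-bit \emph{target}. A ticket \emph{wins} if it begins with its target. Put $p=u^32^{-\ell}$. Whatever its contents, a plot has a winning ticket with probability between $p(1-p)$ and $p$.

The tickets overlap for a reason. Verifying one of them takes only $W/u$ queries, yet we will see that a search for winners must pay for whole plots.

\subsection{A Direct Product Theorem with a Sharp Constant}

Consider a quantum algorithm with access to finitely many independent plots. A \emph{hash query} XORs the contents of a cell into a register. A \emph{check} names a plot, a polynomial $f$ and a string $t$, and XORs the bit $[t_f=t]$ into a register. Both may be controlled and made in superposition. In its first phase, the algorithm makes $Q$ hash queries and knows nothing about the targets. It is then given all the targets and makes $Q'$ more hash queries. It makes at most $K$ checks in total.

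\begin{theorem}[Winning Plots of a Quantum Algorithm]\label{t:lottery}
Let $\zeta=\sqrt{W/2^\lambda}$, and suppose that $k\le K$ and $18K\zeta u^{3/2}\le1$. The probability that the algorithm outputs the positions and correct values of winning tickets in $k$ distinct plots is at most
\[
6\,(1+\delta)^{-k}\exp\left(\frac{\delta pQ}{(1-4\delta)W}+\frac{4\sqrt p\,Q'}{\delta^{5/2}W}\right)+32K^2\zeta^2 .
\]
\end{theorem}

For comparison, a classical miner gets about $pQ/W$ winners from $Q$ queries. The proof views the oracle in the Fourier basis, following Zhandry~\cite{ZhaRec}, and tracks a product potential, as in the multiplicative adversary method~\cite{Spalek}. The new ingredient is a smooth measure of whether a ticket is known, which a single query can barely change.

\begin{proof}
Purify the algorithm, and keep each plot in a register that starts in the uniform superposition of all possible contents. In the Fourier basis $\ket\xi$, $\xi\in(\F_2^\lambda)^W$, this state is $\ket0$. After Hadamard gates on the answer register, a query applies one of the following operators to one plot, controlled by the algorithm's basis state. A hash query applies a shift $U$, which adds a fixed vector (possibly zero) to one cell of $\xi$. A check applies $I$ or $V=I-2R$, where $R$ projects onto the event $t_f=t$. For fixed targets, let $P_f$ project onto the event that $t_f$ wins. The operators $U$, $R$ and $P_f$ are diagonal in the standard basis, so they commute. Steps 1--5 concern a single plot.

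\medskip\noindent\emph{Step 1: Incomplete tickets are nearly uniform.}
Let $P$ project onto $t_f\in S$, where $S\subseteq\F_2^\lambda$ has density $\sigma$. Let $\Pi$ project onto those $\xi$ that vanish on at least a $\gamma$ fraction of the cells on $f$. We claim that\footnote{A bound of this form for a single sum is due to Meyer and Pommersheim~\cite{MP}.}
\begin{equation}\label{e:light}
\|P\Pi\|^2\le\sigma/\gamma .
\end{equation}
For $v\in\F_2^\lambda$, let $v_f$ equal $v$ in the cells on $f$ and $0$ elsewhere. As $P$ is a function of $t_f$, it is a linear combination of the shifts by the vectors $v_f$, and the identity has coefficient $\sigma$. So $P$ is block diagonal over the cosets $\{\xi+v_f:v\in\F_2^\lambda\}$, with diagonal entries $\sigma$. Each cell on $f$ vanishes for exactly one member of a coset, so $\Pi$ retains at most $1/\gamma$ members. Each block of the positive semidefinite operator $\Pi P\Pi$ thus has trace at most $\sigma/\gamma$, which proves~\eqref{e:light}.

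\medskip\noindent\emph{Step 2: The potential.}
Let $\rho(\xi)$ be the fraction of nonzero cells of $\xi$, and $\rho_f(\xi)$ the same fraction among the cells on $f$. Let $\phi(x)=\min\{1,\max\{0,x\}\}$. Define operators, diagonal in the Fourier basis, by
\[
\kappa_f=\max\left\{\phi\left(\frac{\rho_f-(1-2\delta)}{\delta}\right),\ \phi\left(\frac{\rho-(1-4\delta)}{\delta}\right)\right\}.
\]
Thus a ticket counts as known if most of its own cells, or most cells of the plot, have been touched. Put
\[
M=I+\delta\sum_f\kappa_fP_f\kappa_f,\qquad
\|\psi\|_M^2=\langle\psi|M|\psi\rangle=\|\psi\|^2+\delta\sum_f\|P_f\kappa_f\psi\|^2 .
\]
The average of $\kappa_f^2$ over $f$ is at most $\rho/(1-4\delta)$. This is trivial where $\rho>1-4\delta$. Elsewhere $\kappa_f^2\le\rho_f/(1-2\delta)$, and $\rho_f$ averages to $\rho$. Over random targets $P_f$ averages to $2^{-\ell}I$, and so
\begin{equation}\label{e:avg}
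\mathbf E[M]\preceq\exp\bigl(\delta p\rho/(1-4\delta)\bigr).
\end{equation}
Also, if a unitary $T$ commutes with every $P_f$, the triangle inequality gives
\begin{equation}\label{e:tri}
\|T\psi\|_M\le\|\psi\|_M+\Bigl(\sum_f\|P_f[\kappa_f,T]\psi\|^2\Bigr)^{1/2}.
\end{equation}

\noindent\emph{Step 3: Hash queries.}
Let $U$ shift a cell $c$ above the point $(\alpha_0,\beta_0)$, and write $U\ket\xi=\ket{\xi'}$. Then $[\kappa_f,U]=\Delta_fU$, where $\Delta_f$ is diagonal with $\Delta_f(\xi')=\kappa_f(\xi')-\kappa_f(\xi)$. We claim that, for every $\xi'$,
\begin{equation}\label{e:delta}
\sum_f\Delta_f(\xi')^2\le\frac{2u^3}{\delta^4W^2}.
\end{equation}
The left side is zero unless the supports of $\xi$ and $\xi'$ differ, necessarily in the cell $c$ alone, and the smaller support has density below $1-3\delta$. Assume this. Call $f$ \emph{exceptional} if $f(\alpha_0)=\beta_0$ and $\rho_f>1-2\delta$ for the larger support. We have $|\Delta_f|\le u/(\delta W)$ for exceptional $f$, and $|\Delta_f|\le1/(\delta W)$ for all other $f$.

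Choose $f$ uniformly among the $u^2$ polynomials with $f(\alpha_0)=\beta_0$. The values $f(\alpha)$, $\alpha\ne\alpha_0$, are uniform and pairwise independent. The contribution $X$ of the columns $\alpha\neq\alpha_0$ to $\rho_f$ therefore has mean below $1-3\delta$ and variance at most $1/(4u)$. An exceptional $f$ has $X>1-2\delta-1/u$, which exceeds the mean by at least $\delta/2$. By Chebyshev's inequality, at most $u/\delta^2$ polynomials are exceptional. This proves~\eqref{e:delta}.

If $\Delta_f(\xi')\ne0$, then $\rho_f<1-\delta$ at $\xi$ or at $\xi'$, and hence $\rho_f(\xi')\le1-\delta/2$. So~\eqref{e:light} gives $\|P_f\Delta_fU\psi\|^2\le(2^{1-\ell}/\delta)\|\Delta_fU\psi\|^2$. Summing over $f$ and using~\eqref{e:tri} and~\eqref{e:delta},
\begin{equation}\label{e:hash}
U^\dagger MU\preceq(1+\eta)^2M,\qquad\text{where }\eta=\frac{2\sqrt p}{\delta^{5/2}W}.
\end{equation}

\noindent\emph{Step 4: Checks.}
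Let $R$ project onto $t_f=t$, and let $\Gamma$ project onto $\rho_f=1$. By~\eqref{e:light} with $\gamma=1/(uz)$, we have $\|R(I-\Gamma)\|\le\zeta$. Hence $V'=I-2\Gamma R\Gamma$ satisfies $\|V-V'\|\le4\zeta$. The operator $V'$ is a contraction. It preserves the support of $\xi$, because $R$ changes only cells on $f$, and so it commutes with every $\kappa_{f'}$. Thus $\|[\kappa_{f'},V]\|\le8\zeta$, and~\eqref{e:tri} gives
\begin{equation}\label{e:check}
V^\dagger MV\preceq(1+8\zeta u^{3/2})^2M .
\end{equation}

\noindent\emph{Step 5: Outputs.}
Suppose in addition that $t$ begins with the target of $f$, so that $R\preceq P_f$. Since $\kappa_f=1$ on the range of $\Gamma$, we have $\|R\psi\|\le\|P_f\kappa_f\psi\|+\zeta\|\psi\|$. Therefore $(\|\psi\|^2+\delta\|R\psi\|^2)^{1/2}\le(1+\zeta)\|\psi\|_M$, and
\begin{equation}\label{e:out}
(1+\delta)R\preceq(1+\zeta)^2M .
\end{equation}

\noindent\emph{Step 6: All plots together.}
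Let $G$ be the tensor product of the operators $M$ over all plots. Replace each first-phase check $V$ by $V'$. This moves the state at the end of the phase by at most $4K\zeta$. The new state $\psi'$ has norm at most $1$, does not depend on the targets, and is supported on Fourier vectors with at most $Q$ nonzero cells in total. Different plots have independent targets, so~\eqref{e:avg} gives
\[
\mathbf E\,\langle\psi'|G|\psi'\rangle\le\exp\left(\frac{\delta pQ}{(1-4\delta)W}\right).
\]
Now fix the targets and run the second phase from $\psi'$. Operations on the algorithm's own registers commute with $G$. A query acts on one plot in each branch of its control. By~\eqref{e:hash} and~\eqref{e:check}, the phase multiplies the expectation of $G$ by at most $(1+\eta)^{2Q'}(1+8\zeta u^{3/2})^{2K}$.

For each possible output, the projector onto success is either zero or a product of $k$ projectors as in Step~5, on distinct plots. By~\eqref{e:out} and $M\succeq I$, it is at most $(1+\delta)^{-k}(1+\zeta)^{2k}G$. The factors involving $\zeta$ multiply to at most $e$. Averaging over the targets, and restoring the first-phase checks by means of $(x+y)^2\le2x^2+2y^2$, completes the proof.
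\end{proof}

\section{Implementing the Proportional Rule: Possibility and Impossibility}\label{s:main}

\subsection{The Protocol}\label{ss:protocol}

Set
\[
\delta=\varepsilon/100,\qquad s=\lceil2\lambda/\delta^3\rceil,\qquad w=\lceil\sqrt n\,\rceil,\qquad\Lambda=sw,\qquad L=2\Lambda s .
\]
An epoch has $s$ rounds. One unit of hash rate will compute a plot in $w$ epochs. Let $u$ be a prime between $(B+1)L/\delta$ and twice that number, and assume that
\begin{equation}\label{e:assume}
n\ge16s^2\qquad\text{and}\qquad q\ge6su^3/\delta .
\end{equation}
Let $z$ be the largest integer with $W=u^2z\le ws\lfloor(1-\delta)q\rfloor$, so that $W\ge(1-2\delta)wsq$. Choose $\ell$ so that $p=u^32^{-\ell}\in(\delta/(2n),\delta/n]$.

For $g\ge-1$, \emph{season} $g$ consists of epochs $g\Lambda+1,\dots,(g+1)\Lambda$, and its \emph{anchor} is $g\Lambda$. The execution starts with season $-1$. In an epoch $j\ge1$ of season $g$, the \emph{eligible} anchors are $g\Lambda$ and $(g-1)\Lambda$. Put
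\[
A_j=j-(g-1)\Lambda\in(\Lambda,2\Lambda],\qquad\mu_j=pA_j/w,\qquad k_j=\lceil(1+10\delta)n\mu_j\rceil .
\]
Here $\mu_j$ is the nominal number of winners per unit of hash rate, and $k_j$ is the quorum. Note that $\lambda/\delta^2\le n\mu_j\le2\delta s$ and $k_j+2\le s$.

\paragraph{Valid chains.}
The \emph{digest} of a chain is $\dig(C)=H(\mathsf{digest},C)$. A plot has a label $y=(b,d,x)$, consisting of an anchor, a digest and a public key, and its cell $c$ holds $H(\mathsf{plot},b,d,x,c)$. The pair $(b,x)$ is its \emph{name}.

Let $C$ be a chain of length $j-1$. A \emph{claim} is a tuple $(b,x,f,t)$ with $b$ eligible in epoch $j$. It refers to the plot $y=(b,d,x)$, where $d$ is the digest of the length-$b$ prefix of $C$, or $0^\lambda$ if $b=-\Lambda$. The claim is \emph{valid for $C$} if $t$ is the ticket $t_f$ of this plot and agrees in its first $\ell$ bits with
\[
H(\mathsf{target},j-1,\dig(C),y,f).
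\]
An \emph{entry} for $C$ is a valid claim and a payload, signed under $x$. A \emph{valid block} for $C$ is a list of at least $k_j$ entries for $C$ with distinct names, sorted by name. It divides the unit reward equally among its entries. A chain is \emph{valid} if it starts with the genesis string and each block is valid for the chain before it.

\paragraph{Honest miners.}
A season with anchor $b$ is divided into $s$ slots of $w$ epochs. In each slot, each unit of honest hash rate generates a fresh key $x$, computes the plot named $(b,x)$ for its chain, and stores the tickets. The plot and its key \emph{expire} after epoch $b+2\Lambda$.

In parallel, a miner with chain $C$ does the following in epoch $j\ge1$. Write $k=k_j$. Every signature also covers $C$ and a tag stating its purpose. Endorsements and votes are signatures, and count only when accompanied by a valid claim for the signer's name.
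\begin{enumerate}
\item In round $1$, the miner \emph{enters} its plots that have an eligible anchor and were finished by the end of epoch $j-2$, by computing their targets. Each entered plot with a winning ticket becomes an \emph{honest winner} and acts as a separate party. It creates one entry, accepts it, endorses it and diffuses it.
\item In round $r+1$, for $r=1,\dots,k$, a winner goes through the entries it has received with endorsements from $r$ distinct names. It accepts each new one, unless it has already accepted two entries with the same name. If $r<k$, it adds its own endorsement to each newly accepted entry and diffuses the result.
\item At the end of round $k+1$, a winner forms a block from the names for which it accepted exactly one entry. It diffuses the block with its vote.
\item In round $k+2$, every miner appends the valid block that has votes from $k$ distinct names.
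\end{enumerate}
A miner halts if this block is missing or not unique, or if it runs out of queries.

Plotting leaves each unit at least $\delta q$ queries per round. Suppose that an epoch has at most $s$ honest winners. Then a miner sees at most $(B+1)s$ distinct claims in that epoch. Verifying them all takes at most $(B+1)s(W/u+1)\le\delta q/2+(B+1)s$ queries. Targets and digests take at most $2su^3+3$ queries per unit. By~\eqref{e:assume}, all of this fits into a single round.

\subsection{Possibility with a Square-Root Warm-Up}

\begin{theorem}[Possibility with Quantum Miners]\label{t:main}
For every $\varepsilon\in(0,1/8]$ there is a constant $c_\varepsilon$ such that, if $n\ge c_\varepsilon\lambda^2$ and $q\ge c_\varepsilon B^3\lambda^7n^{3/2}$, the protocol of Section~\ref{ss:protocol} satisfies A1--A4. Its epochs have $O(\lambda)$ rounds, its warm-up is $O(\lambda^2\sqrt n)$, and whp $O(\lambda)$ honest miners speak in each epoch. This holds even if every honest signing key is given to the adversary when it expires.
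\end{theorem}

The hypotheses imply~\eqref{e:assume} for a suitable $c_\varepsilon$. Call an execution \emph{good} if the events in A1--A3 hold and, in every epoch $j\geq1$, there are at most $s$ honest winners, block $j$ contains all their entries, and it contains at most $(1+14\delta)(h+a)\mu_j$ entries in total. Most of the work is to show that executions are good whp.

The argument looks circular. The adversary has few winners because it cannot predict the lottery, and it cannot predict the lottery because it has few winners. We break the circle by first analyzing an experiment in which future lotteries are withheld from the oracle.

\paragraph{The staged experiment.}
Sample all honest keys in advance; whp they are distinct. The names scheduled for honest plots are \emph{honest}, and all other names are \emph{corrupt}. Let $H',H'',F_0,F_1,\dots$ be independent random functions. We rewrite $H$ in three steps.

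First, answer a digest query on $C$ with $F_j(C)$ if $C$ is a valid chain of length $j$, and with $H'$ otherwise. The only digests that affect the validity of $C$ are those of its proper prefixes. So, by induction on length, $H$ is still uniformly random.

Second, let $Z$ be a polynomially bounded power of two. Replace each $F_j$ by a small-range function as in F2, and let $D_j$ be the set of its $Z$ values. The execution, together with the test of whether it is good, makes polynomially many queries to the $F_j$. So the probability that it is good changes by at most $\mathrm{poly}(\lambda)/Z$, where the polynomial does not depend on $Z$. Put $D_{-\Lambda}=\{0^\lambda\}$, and $D_b=\emptyset$ for other negative $b$.

Third, every $\mathsf{plot}$ or $\mathsf{target}$ input starts with an integer $b$, its \emph{height}, followed by a digest $d$. Answer it with $H''$ if $d\in D_b$, and with $H'$ otherwise. This does not change the distribution. In the next three lemmas, $H$ and validity refer to the oracle so obtained.

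Let $H_j$ agree with $H$, except that it answers with $H'$ on chains of length greater than $j$ and on inputs of height greater than $j$. In the \emph{staged experiment}, queries made in epoch $j$ are answered by $H_j$. Honest miners query only heights and lengths below $j$, so their answers agree with $H$. Through epoch $j$, the staged experiment makes no use of $D_b$, or of $H''$ at height $b$, for any $b>j$.

\begin{lemma}[Few Corrupt Winners]\label{l:corrupt}
Let $j\ge1$. Stop the staged experiment at a point no later than the end of epoch $j$, and measure a register holding a polynomially long list of chains, claims and signed messages. Then whp:
\begin{enumerate}
\item[(a)] every valid signature in the list under an unexpired honest key was produced by its owner;
\item[(b)] for each valid chain $C$ of length $j-1$ in the list, fewer than $(a+10\delta n)\mu_j\le k_j$ corrupt names have a claim in the list that is valid for $C$.
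\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z$ is polynomial, F3 lets us simulate the experiment in polynomial time. Part~(a) follows from strong unforgeability, by guessing the key that is attacked.

For~(b), condition on the honest keys and the sets $D_b$. The digest of $C$ lies in $D_{j-1}$, so it suffices to treat one $d\in D_{j-1}$ and take a union bound. Let $j$ lie in season $g$. We apply Theorem~\ref{t:lottery} to the plots $(b,d',x)$ with $b$ eligible in epoch $j$, $d'\in D_b$ and $(b,x)$ corrupt. Their cells are given by $H''$, and their targets by $H''(\mathsf{target},j-1,d,\cdot)$. The algorithm runs the whole staged experiment and samples everything else itself.

Its second phase starts with epoch $j-1$, or when the experiment stops if that is earlier. The targets are not used before then. Honest plotting does not touch the chosen plots. Honest verification uses only the bit $[t_f=t]$, and so is simulated by checks. The validity test inside a digest query is also computed and uncomputed by checks. Finally, the algorithm uses checks to select valid claims from the measured list. Thus $K$ is polynomial and $\zeta$ is exponentially small.

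Hash queries are needed only for the adversary's own queries, one for each, and only from epoch $(g-1)\Lambda$ on. Hence $Q\le aqsA_j$ and $Q'\le2nqs$. Using $W\ge(1-2\delta)wsq$, $p\le\delta/n$ and $w\ge\sqrt n$, we get
\[
\frac{\delta pQ}{(1-4\delta)W}\le\delta(1+7\delta)a\mu_j
\qquad\text{and}\qquad
\frac{4\sqrt p\,Q'}{\delta^{5/2}W}\le\frac9{\delta^2}.
\]
Take $k=\lceil(a+10\delta n)\mu_j\rceil$. Since $\ln(1+\delta)\ge\delta(1-\delta/2)$ and $a\le n$,
\[
\delta(1+7\delta)a\mu_j-k\ln(1+\delta)\le-2\delta^2n\mu_j\le-2\lambda .
\]
The bound of Theorem~\ref{t:lottery} is therefore exponentially small in $\lambda$.
\end{proof}

\begin{lemma}[Agreement]\label{l:good}
The staged experiment is good whp.
\end{lemma}

\begin{proof}
We bound the probability that $j$ is the first epoch in which goodness fails. In that case the honest miners start epoch $j$ with a common valid chain $C=C_{j-1}$.

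We first count honest winners. Each active unit enters at most $A_j/w$ plots, and each established unit enters $\lfloor(A_j-2)/w\rfloor\ge(1-2\delta)A_j/w$. These plots are fixed by the end of epoch $j-2$, and are independent of $H''$ at height $j-1$. So, for each $d\in D_{j-1}$, the number of them that win under digest $d$ is binomial, with mean between $(1-3\delta)(1+\varepsilon)n\mu_j$ and $h\mu_j\le4n\mu_j$. By the Chernoff bound, it is within $4\delta n\mu_j$ of its mean except with probability $2e^{-\lambda}$. Take a union bound over $d$. Whp, the number of honest winners is at least $k_j$ and at most $(h+4\delta n)\mu_j\le s$. In particular, nobody runs out of queries.

Apply Lemma~\ref{l:corrupt} to $C$, the messages of the epoch, and the adversary's outputs with their prefixes. Whp, any $k_j$ endorsements or votes from distinct names include one produced by an honest winner.

Suppose that an honest winner accepts an entry. If this happens by round $k_j$, it diffuses the entry with enough endorsements for the next round. If it happens in round $k_j+1$, one of the $k_j$ endorsers is an honest winner that did so earlier. Either way, every honest winner accepts this entry or accepts two entries with its name. It follows that all honest winners form the same block.

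Each honest winner has a unique entry, by Lemma~\ref{l:corrupt}(a), so the block contains all honest entries. It is therefore valid and receives at least $k_j$ votes. No other block does, so every miner appends it. Its size is at most $(h+a+14\delta n)\mu_j\le(1+14\delta)(h+a)\mu_j$.

It remains to check A3. Block $j$ of any valid chain output in epoch $j$ contains an entry with an honest name, by Lemma~\ref{l:corrupt}(b). Its key is unexpired, and $C$ is the only chain of length $j-1$ that honest miners have signed. So the chain extends $C$. By the lemma for $j+1$, a valid block $j+1$ would likewise contain an honest signature on a chain of length $j$, and none has been produced yet.
\end{proof}

\begin{lemma}[Staging Goes Unnoticed]\label{l:close}
Answering all queries with $H$, in place of the oracles $H_j$, changes the probability that the execution is good by a negligible amount.
\end{lemma}

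\begin{proof}
By F1, it suffices to measure a random query of the staged experiment, say in epoch $j$, and to show that whp $H_j$ and $H$ agree on it. They can differ in two cases.

In the first case, the input has height $b>j$ and a digest in $D_b$. The set $D_b$ is independent of the experiment so far, so this has probability at most $Z/2^\lambda$.

In the second case, the input is a valid chain of length greater than $j$. If $j<0$, it contains the unpublished genesis string, which has probability at most $2^{-\lambda}$. If $j\ge0$, its block $j+1$ has at least $k_{j+1}$ entries for a valid chain of length $j$. No honest miner has yet signed a chain of that length, and no key with an anchor eligible in epoch $j+1$ has expired. By Lemma~\ref{l:corrupt} for $j+1$, this has negligible probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas~\ref{l:good} and~\ref{l:close}, the real execution fails to be good with probability at most $\mathrm{poly}(\lambda)/Z$ plus a negligible term. As $Z$ can exceed any given polynomial, the real execution is good whp. This gives A1--A3 and the bound on speakers.

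For A4, fix a plot that is scheduled to be entered in epoch $j$, with key $x$. We show that the adversary cannot steer the lotteries against this plot before its first win. Consider the \emph{ghost} execution, run until the start of epoch $j$, in which the owner ignores this plot. For each epoch up to $j$ in which the plot would be entered, record whether it would win under $H$ and the owner's chain. (Use an arbitrary chain if the owner has halted.) The real and ghost executions coincide until the first such win.

Let $\widetilde H$ be $H$ with all targets of plots with key $x$ resampled. A ghost execution run with $\widetilde H$ is independent of $x$ and of the original values of these targets. For such a run, the recorded outcomes are independent, and each is a win with probability between $(1-\delta)p$ and $p$. A measured query of this run is a target input with key $x$ with probability at most $2^{-\lambda}$. By F1, running with $H$ changes the distribution of the outcomes negligibly.

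The plot is entered at most $2\Lambda$ times, and $2\Lambda p\le2sw\delta/n\le\delta$ by~\eqref{e:assume}. So in the real execution it becomes an honest winner in epoch $j$ with probability at least $(1-\delta)^2p$, up to a negligible term.

An established miner $i$ enters at least $(1-2\delta)h_iA_j/w$ plots. In a good execution, each of its winners is paid at least $1/((1+14\delta)(h+a)\mu_j)$. Up to a negligible term, its expected reward is at least
\[
\frac{(1-2\delta)(1-\delta)^2}{1+14\delta}\cdot\frac{h_i}{h+a}\ \ge\ (1-18\delta)\frac{h_i}{h+a}.
\]
Since $h_i/(h+a)\ge1/(5n)$ and $\delta=\varepsilon/100$, this proves A4.
\end{proof}

\subsection{Impossibility with a Shorter Warm-Up}

Park and Spooner~\cite{PS} use Grover speedups against a single puzzle. The next theorem applies the same idea to an entire interactive protocol: the adversary imagines many new miners and searches for the few who are about to speak. It holds for every $q$, and assumes nothing about the puzzles or the reward scheme.

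\begin{theorem}[Impossibility with Quantum Miners]\label{t:imposs}
Suppose that a protocol satisfies A1 and A4 with warm-up $L$. Suppose also that, with no adversary present, whp at most $m\ge1$ miners speak in each round and they send at most $B$ bits in total. Then $mL^2>n/100$.
\end{theorem}

\begin{proof}
Assume that $mL^2\le n/100$, and fix an epoch $j\ge1$ that ends after round $L$. Consider first an execution with no adversary, in which all miners have hash rate $1$. There are $2n$ \emph{incumbents}, active from the start, and $N=2n$ \emph{newcomers}, who join $L$ rounds before the end of epoch $j$. By A4, the newcomers together expect at least $(1-\varepsilon)/2$ from block $j$. By A1, the incumbents expect at most $(1+\varepsilon)/2+o(1)$.

Now replace the newcomers by an adversary with $a=n$, which samples coins for $N$ imaginary newcomers. Given these coins and the public history, what a newcomer does in the current round is determined by at most $Lq$ queries to $H$. Mark a newcomer if it speaks in this round and has not yet been found. A phase query to this predicate costs at most $2Lq$ queries to $H$.

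The adversary finds all marked newcomers by the standard method~\cite{GW}. For $k=m,m-1,\dots,1$, it runs the search of F4 with parameter $k$ and then simulates the returned newcomer classically. If at most $m$ newcomers speak, then by induction at most $k$ are still marked at the start of step $k$, and so all are found. The adversary diffuses their messages. Its number of queries in the round is at most
\[
\sum_{k=1}^m\Bigl(2Lq\bigl(\tfrac\pi4\sqrt{N/k}+1\bigr)+Lq\Bigr)\le Lq\bigl(\pi\sqrt{Nm}+3m\bigr)\le7Lq\sqrt{2nm}\le nq .
\]
With the same oracle and coins, the incumbents' views in the two executions are identical whp through epoch $j$. So they still expect at most $(1+\varepsilon)/2+o(1)$. But now $h=2n$ and $a=n$, and A4 promises them at least $2(1-\varepsilon)/3$. This is a contradiction for $\varepsilon\le1/8$.
\end{proof}

\end{document}
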